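# A short proof of the sharp operator estimates for disappearing Robin cavities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borisov proved operator estimates for elliptic systems in non-periodically perforated domains with a nonlinear Robin condition, in the regime where the cavities disappear in the limit. We give a short, self-contained proof of his theorem, including its sharpness assertion. The upper and lower bounds all come from one variational identity, and no approximate solutions are constructed. The same argument gives sharpness in the remaining dimension four and improves the $L^2$ estimate to the optimal operator-norm rate.

## 1. The problem and the results

### Setting

Let $\Omega\subseteq\mathbb R^d$, $d\ge2$, be a bounded or unbounded domain whose boundary is empty or of class $C^2$. Functions take values in $\mathbb C^n$. We write $\|\cdot\|_{s,G}$ for the norm of $H^s(G)$ and $(\cdot,\cdot)_G$ for the product of $L^2(G)$, and omit $G$ when $G=\Omega$. Open balls are denoted by $B(x,R)$, and $B_R=B(0,R)$.

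Let $\varepsilon>0$ be a small parameter, $\eta=\eta(\varepsilon)>0$, and $r=\varepsilon\eta$. The cavities are finitely or countably many sets $\theta_k=M_k+r\omega_k$, where $M_k$ and $\omega_k$ may depend on $\varepsilon$. Put
$$\theta=\bigcup_k\theta_k,\qquad \Gamma=\partial\theta,\qquad \Omega^\varepsilon=\Omega\setminus\overline\theta,\qquad \|\cdot\|_\Gamma=\|\cdot\|_{L^2(\Gamma)}.$$
We make Assumption A of [2], with fixed positive constants $R_1<R_2<R_3$ and $\tau_0$:

* The balls $Q_k=B(M_k,R_3\varepsilon)$ are disjoint and lie in $\Omega$.
* Each $\omega_k\subseteq B_{R_2}$ is a $C^1$ domain containing a ball of radius $R_1$, and $B_{R_2}\setminus\omega_k$ is connected.
* With $\nu$ the outward normal, $\Phi(y,\tau)=y+\tau\nu(y)$ maps $\partial\omega_k\times[-\tau_0,\tau_0]$ bijectively onto the collar $\{\operatorname{dist}(x,\partial\omega_k)\le\tau_0\}\subseteq B_{R_2}$. The first derivatives and Jacobians of $\Phi$ and $\Phi^{-1}$ are bounded uniformly in $k$ and $\varepsilon$.

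Let
$$\mathcal L=-\sum_{i,j=1}^d\partial_iA_{ij}\partial_j+\sum_{j=1}^dA_j\partial_j+A_0$$
have complex $n\times n$ matrix coefficients $A_{ij}\in W^{1,\infty}(\Omega)$ and $A_j,A_0\in L^\infty(\Omega)$, with
$$\operatorname{Re}\sum_{i,j}(A_{ij}z_j,z_i)_{\mathbb C^n}\ge c_1\sum_i|z_i|^2\qquad(z_i\in\mathbb C^n)$$
for some $c_1>0$. The Robin term $a(u)=a^\varepsilon(x,u)$ is measurable and satisfies
$$a(0)=0,\qquad |a(u)-a(u')|\le\mu|u-u'|,\qquad \mu=\mu(\varepsilon)\ge0.$$
For $\lambda\in\mathbb C$ and open $G\subseteq\Omega$ put
$$h_G(u,\phi)=\sum_{i,j}(A_{ij}\partial_ju,\partial_i\phi)_G+\sum_j(A_j\partial_ju,\phi)_G+((A_0-\lambda)u,\phi)_G .$$
Let $V$ be the subspace of $H^1(\Omega^\varepsilon)$ with zero trace on $\partial\Omega$. Given $f\in L^2(\Omega)$, we seek $u_\varepsilon\in V$ and $u_0\in H_0^1(\Omega)$ such that
$$h_{\Omega^\varepsilon}(u_\varepsilon,\phi)+(a(u_\varepsilon),\phi)_\Gamma=(f,\phi)_{\Omega^\varepsilon}\qquad(\phi\in V),\tag{1}$$
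$$h_\Omega(u_0,\phi)=(f,\phi)\qquad(\phi\in H^1_0(\Omega)).\tag{2}$$

For $s=1,2$ define
$$\gamma_s=\eta^{d/2}+r^s\ell_s^{1/2},\qquad
\ell_s=\begin{cases}0,&d<2s,\\ |\ln\eta|,&d=2s,\\ 1,&d>2s,\end{cases}$$
and write
$$\alpha=\gamma_1,\qquad\beta=\gamma_2,\qquad m=1+\mu\beta/r .$$
In the notation of [2], $\varkappa=\ell_1$ and $\kappa=\ell_2^{1/2}$; the letter $n$ in the rates there is the space dimension. The last hypothesis is
$$\eta\to0,\qquad \delta:=\mu\alpha^2/r\to0\qquad(\varepsilon\to0).\tag{3}$$
The second condition is equivalent to $(\varepsilon\eta\varkappa+\varepsilon^{-1}\eta^{d-1})\mu\to0$, the form used in [2].

Throughout, $\varepsilon$ is sufficiently small. The constants in $\lesssim$ and $\asymp$ are independent of $\varepsilon$, $k$ and the functions involved, but may depend on $\lambda$. We have $\alpha\to0$ and
$$r\le\alpha,\qquad \beta\le\alpha,\qquad\alpha^2\le4\beta.\tag{4}$$
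The first two inequalities follow from $r\kappa\le1\le\varkappa$. For the third, note that $r^2\varkappa\le\eta^{d/2}$ if $d\le3$, and $r^2\varkappa\le r^2\kappa$ if $d\ge4$.

### What was known

Put $\sigma=\varepsilon^2\eta^2\kappa+\eta^{d/2}\varkappa^{1/2}+\varepsilon^{-1}\eta^{d-1}$. Borisov [2, Theorem 2.1] proved unique solvability for $\operatorname{Re}\lambda\le\lambda_0$ and the estimates
$$\|u_\varepsilon-u_0\|_{1,\Omega^\varepsilon}\lesssim(\alpha+\mu\sigma)\|f\|_0,\tag{B1}$$
$$\|u_\varepsilon-u_0\|_{0,\Omega^\varepsilon}\lesssim(\alpha^2+\mu\sigma)\|f\|_0+\alpha\|f\|_{0,\theta},\tag{B0}$$
the second when $A_1,\dots,A_d\in W^{1,\infty}$. He showed by examples that (B1) is order sharp, except for the term $\varepsilon^2\eta^2\kappa\mu$ when $d=4$. The sharpness of that term and of (B0) was left open.

I know of no other proof of this theorem. Anné and Post [1] treat the Laplacian with Neumann or Dirichlet holes, and Khrabustovskyi and Plum [7] treat periodic balls with a linear Robin condition. Khrabustovskyi and Taskinen [8] treat Steklov problems with general holes, taking uniform trace, Poincaré and extension bounds as hypotheses.

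### What is proved here

**Theorem 1.** *Under the assumptions above there is $\lambda_0\in\mathbb R$, independent of $\varepsilon$, such that for $\operatorname{Re}\lambda\le\lambda_0$ problems (1) and (2) are uniquely solvable for every $f\in L^2(\Omega)$, and*
$$\|u_\varepsilon-u_0\|_{1,\Omega^\varepsilon}\lesssim(\alpha+\mu\alpha\beta/r)\|f\|_0=\alpha m\|f\|_0.\tag{5}$$
*If $A_1,\dots,A_d\in W^{1,\infty}(\Omega)$, then also*
$$\|u_\varepsilon-u_0\|_{0,\Omega^\varepsilon}\lesssim(\alpha^2+\mu\beta^2/r)\|f\|_0+\beta\|f\|_{0,\theta}.\tag{6}$$

**Theorem 2.** *Suppose in addition that $a(u)=\mu u$ and that a fixed ball $G\Subset\Omega$ contains at least $c\varepsilon^{-d}$ cavities, with $c>0$ fixed. Put*
$$\mathcal E_j=\sup_{f\ne0}\frac{\|u_\varepsilon-u_0\|_{j,\Omega^\varepsilon}}{\|f\|_0},\qquad j=0,1.$$
*Then $\mathcal E_1\asymp\alpha m$ in every dimension $d\ge2$. If $A_1,\dots,A_d\in W^{1,\infty}(\Omega)$, then $\mathcal E_0\asymp\beta m$.*

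Multiplying out gives $\alpha\beta/r=\sigma+r\kappa\eta^{d/2}$, which lies between $\sigma$ and $2\sigma$. So (5) is (B1), and (6) implies (B0) because $\beta\le\alpha$. Theorem 2 applies, for example, to a periodic array of balls with any $\eta,\mu$ satisfying (3). The two theorems therefore contain all of Borisov's theorem.

They also answer both open questions. Estimate (B1) is sharp for $d=4$. Estimate (B0) is not sharp in general: its terms containing $\mu$ and $\|f\|_{0,\theta}$ improve by the factor $\beta/\alpha$, which tends to zero when, for example, $\eta=\exp(-\varepsilon^{-3})$.

The proof is simpler than that of [2] in three respects.

1. The local estimates imported there from [3, 4], and the additional $H^2$ trace lemma, are replaced by the two elementary lemmas of Section 2.
2. Conormal derivatives on the cavities never appear, so no boundary fluxes have to be decomposed and estimated.
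3. Sharpness is proved in [2] by three asymptotic constructions, using Bessel functions, a periodic Green function and correctors. Here we insert cut-off functions into the identity that gives the upper bound.

The individual tools are classical. Extension into holes goes back to [5, 9], and it is combined with non-concentration estimates for Neumann holes in [1]. A chaining argument with cubes appears in [4]. We also use Zarantonello's contraction argument, a frequency splitting of Brezis–Gallouet type, the logarithmic cut-offs of capacity theory, and Aubin–Nitsche duality. Duality is also the route to (B0) in [2].

## 2. Two lemmas

The constants in this section depend only on the geometry. Fix a smooth function $\zeta$ with $\zeta=1$ on $(-\infty,0]$ and $\zeta=0$ on $[1,\infty)$.

**Lemma 3.** *There is a linear extension operator $E:V\to H_0^1(\Omega)$ with $\|Ev\|_1\lesssim\|v\|_{1,\Omega^\varepsilon}$. Moreover,*
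$$r^{1/2}\|u\|_\Gamma\lesssim\|u\|_{0,\theta}+r\|\nabla u\|_{0,\theta}\qquad(u\in H^1(\Omega)).\tag{7}$$

*Proof.* We work with one rescaled cavity $\omega=\omega_k$. Let $D=B_{2R_2}\setminus\overline\omega$ and $v\in H^1(D)$. A nearest boundary point is reached along a normal and $\Phi$ is injective, so $\Phi(y,\tau)$ has distance $|\tau|$ from $\partial\omega$. The set
$$K=\{x\in B_{R_2}:\operatorname{dist}(x,\omega)\ge\tau_0/2\}$$
is connected. Indeed, it is the image of $B_{R_2}\setminus\omega$ under the continuous map that sends $\Phi(y,\tau)$ to $\Phi(y,\tau_0/2)$ for $0\le\tau\le\tau_0/2$ and fixes all other points.

Let $\rho=\tau_0/6$ and choose a maximal $\rho$-separated set $x_1,\dots,x_N$ in $K$. Then $N\lesssim1$, the balls $B(x_i,\rho)$ cover $K$, and $B(x_i,3\rho)\subseteq D$. Let $b_i$ be the mean of $v$ over $B(x_i,\rho)$.

If $B(x_i,\rho)$ and $B(x_j,\rho)$ meet, both lie in $B(x_i,3\rho)$. Poincaré's inequality on that ball gives $|b_i-b_j|\lesssim\|\nabla v\|_{0,D}$. Since $K$ is connected, any two of the balls are joined by a chain of at most $N$ balls in which neighbours meet, so this bound holds for all $i,j$. Poincaré's inequality on each small ball now yields
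$$\|v-b_1\|_{0,K}\lesssim\|\nabla v\|_{0,D}.$$

Extend $v$ by reflection:
$$Ev(\Phi(y,-\tau))=b_1+\zeta(2\tau/\tau_0-1)\,\big(v(\Phi(y,\tau))-b_1\big),\qquad0<\tau<\tau_0,$$
and put $Ev=b_1$ in the rest of $\omega$. The traces match on $\partial\omega$, so $Ev\in H^1(B_{2R_2})$. The derivative of the cut-off is nonzero only where $\Phi(y,\tau)\in K$, and $|b_1|\lesssim\|v\|_{0,D}$. Hence
$$\|Ev\|_{0,\omega}\lesssim\|v\|_{0,D},\qquad\|\nabla Ev\|_{0,\omega}\lesssim\|\nabla v\|_{0,D}.$$
Both inequalities are invariant under dilation. Summing their squares over the disjoint balls $B(M_k,2R_2r)\subset Q_k$ proves the first claim.

For (7), integrate the one-dimensional inequality
$$|u(y)|^2\lesssim\int_{-\tau_0}^0\big(|u|^2+|\nabla u|^2\big)(\Phi(y,\tau))\,d\tau$$
over $y\in\partial\omega$, dilate by $r$, and sum over $k$. ∎

**Lemma 4.** *For $s=1,2$ and $u\in H^s(Q_k)$ we have $\|u\|_{0,\theta_k}\lesssim\gamma_s\|u\|_{s,Q_k}$.*

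*Proof.* Let $S=B_{R_2\eta}$, $B=B_{R_3}$ and $q=\eta^{d/2}+\eta^s\ell_s^{1/2}$. Split $U\in H^s(\mathbb R^d)$ as $U'+U''$, with Fourier transforms supported in $|\xi|\le1/\eta$ and $|\xi|\ge1/\eta$ respectively. By Cauchy–Schwarz and Plancherel,
$$\|U\|_{0,S}^2\lesssim\eta^d\|U'\|_{L^\infty}^2+\|U''\|_{L^2}^2
\lesssim\Big(\eta^d\int_{|\xi|\le1/\eta}\frac{d\xi}{(1+|\xi|^2)^s}+\eta^{2s}\Big)\|U\|_{s,\mathbb R^d}^2\lesssim q^2\|U\|_{s,\mathbb R^d}^2 .$$
By Sobolev extension from the fixed ball $B$, we get $\|U\|_{0,S}\lesssim q\|U\|_{s,B}$ for $U\in H^s(B)$.

Apply this to $U-P$, where $P$ is the $L^2(B)$-projection of $U$ onto the polynomials of degree less than $s$. Poincaré's inequality gives $\|U-P\|_{s,B}\lesssim\|\nabla^sU\|_{0,B}$, and $\sup_B|P|\lesssim\|U\|_{0,B}$. Thus
$$\|U\|_{0,S}\lesssim\eta^{d/2}\|U\|_{0,B}+q\|\nabla^sU\|_{0,B}.$$
Take $U(x)=u(M_k+\varepsilon x)$ and use $\varepsilon^sq\le\gamma_s$. ∎

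Sum Lemma 4 over $k$, apply it also to first derivatives, and use (7). Since $r\le\alpha$ and $r\alpha\le4\beta$ by (4), we obtain, for $\phi\in H^1(\Omega)$ and $u\in H^2(\Omega)$,
$$\|\phi\|_{0,\theta}+r^{1/2}\|\phi\|_\Gamma\lesssim\alpha\|\phi\|_1,\tag{8}$$
$$\|u\|_{1,\theta}\lesssim\alpha\|u\|_2,\qquad\|u\|_{0,\theta}+r^{1/2}\|u\|_\Gamma\lesssim\beta\|u\|_2.\tag{9}$$

## 3. Proof of Theorem 1

**Solvability.** By ellipticity and Young's inequality there is $\lambda_0$, depending only on the coefficients, such that for $\operatorname{Re}\lambda\le\lambda_0$ and every open $G\subseteq\Omega$,
$$\operatorname{Re}h_G(u,u)\ge\tfrac{c_1}2\|u\|_{1,G}^2,\qquad|h_G(u,\phi)|\lesssim\|u\|_{1,G}\|\phi\|_{1,G}.$$
The Lax–Milgram lemma solves (2) uniquely. As in [2], we use the standard regularity estimate $\|u_0\|_2\lesssim\|f\|_0$ for the Dirichlet problem [6, Ch. 4]. For an unbounded boundary this estimate presupposes uniform $C^2$ smoothness; Section 5 shows that the theorem holds without that uniformity.

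Define $T$ from $V$ to its antidual $V^*$ by
$$\langle Tu,\phi\rangle=h_{\Omega^\varepsilon}(u,\phi)+(a(u),\phi)_\Gamma.$$
By Lemma 3 and (8),
$$|(a(u)-a(u'),\phi)_\Gamma|\le C\delta\|u-u'\|_V\|\phi\|_V,$$
with $C$ independent of $\lambda$. Since $\delta\to0$,
$$\operatorname{Re}\langle Tu-Tu',u-u'\rangle\ge\tfrac{c_1}4\|u-u'\|_V^2,\qquad\|Tu-Tu'\|_{V^*}\lesssim\|u-u'\|_V.\tag{10}$$
Identify $V^*$ with $V$. For any $F\in V^*$, (10) shows that $u\mapsto u-t(Tu-F)$ is a contraction for small $t>0$. So (1) is uniquely solvable.

**The error identity.** Subtract (2) from (1) and use $h_\Omega=h_{\Omega^\varepsilon}+h_\theta$. For every $\phi\in H^1_0(\Omega)$,
$$\boxed{\ \langle Tu_\varepsilon-Tu_0,\phi\rangle=h_\theta(u_0,\phi)-(f,\phi)_\theta-(a(u_0),\phi)_\Gamma.\ }\tag{11}$$
From now on let $v=E(u_\varepsilon-u_0)\in H_0^1(\Omega)$.

**The $H^1$ estimate.** Take $\phi=v$ in (11). By Lemma 3 and (8)–(10),
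$$\|v\|_1^2\lesssim\|u_0\|_{1,\theta}\|v\|_1+\|f\|_0\|v\|_{0,\theta}+\mu\|u_0\|_\Gamma\|v\|_\Gamma\lesssim(\alpha+\mu\alpha\beta/r)\|f\|_0\|v\|_1.$$
Therefore
$$\|v\|_1\lesssim\alpha m\|f\|_0,\tag{12}$$
which proves (5).

**The $L^2$ estimate.** Let $w\in H^1_0(\Omega)$ solve
$$h_\Omega(\phi,w)=(\phi,v)_{\Omega^\varepsilon}\qquad(\phi\in H^1_0(\Omega)).$$
Since now $A_j\in W^{1,\infty}$, the formal adjoint $\mathcal L^*$ satisfies the same hypotheses as $\mathcal L$. Hence $\|w\|_2\lesssim\|v\|_{0,\Omega^\varepsilon}$. Taking $\phi=v$ here and $\phi=w$ in (11) gives
$$\|v\|_{0,\Omega^\varepsilon}^2=h_\theta(u_0+v,w)-(a(u_\varepsilon),w)_\Gamma-(f,w)_\theta.\tag{13}$$
By (3) and (4), $\alpha^2m=\alpha^2+\delta\beta\lesssim\beta$. So (8), (9) and (12) give
$$\|u_0+v\|_{1,\theta}\lesssim\alpha m\|f\|_0,\qquad r^{1/2}\|u_\varepsilon\|_\Gamma=r^{1/2}\|u_0+v\|_\Gamma\lesssim\beta\|f\|_0.$$
Insert these bounds into (13), apply (9) to $w$, and divide by $\|v\|_{0,\Omega^\varepsilon}$:
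$$\|v\|_{0,\Omega^\varepsilon}\lesssim(\alpha^2m+\mu\beta^2/r)\|f\|_0+\beta\|f\|_{0,\theta}.$$
Finally, $\alpha^2m\le\alpha^2+4\mu\beta^2/r$ by (4). This proves (6). ∎

## 4. Proof of Theorem 2

The upper bounds follow from Theorem 1 and (4). We prove the lower bounds.

**Test functions.** Fix $\chi\in C_c^\infty(\Omega;\mathbb C^n)$ with $|\chi|=1$ on $G$, and put $\varphi=\eta^{-d/2}\chi$. Only $O(\varepsilon^{-d})$ of the disjoint balls $Q_k$ meet its support, and at least $c\varepsilon^{-d}$ cavities lie in $G$. Each cavity has volume $\asymp r^d$, and so has boundary area $\gtrsim r^{d-1}$ by the isoperimetric inequality. Together with (7), this gives
$$\|\varphi\|_{0,\theta}\asymp\|\varphi\|_{2,\theta}\asymp1,\qquad\|\varphi\|_\Gamma^2\asymp1/r.\tag{14}$$

We claim that for $s=1,2$ there is $\varphi_s\in C_c^\infty(\Omega)$ with
$$\varphi_s=\varphi\ \text{ on }\overline\theta,\qquad\|\varphi_s\|_s\lesssim1/\gamma_s.\tag{15}$$
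If $\gamma_s\le2\eta^{d/2}$, take $\varphi_s=\varphi$. Otherwise $d\ge2s$ and $\gamma_s\le2r^s\ell_s^{1/2}$, and we take
$$\varphi_s=\varphi\sum_k\psi(\cdot-M_k),\qquad\psi(x)=\zeta\Big(\frac1{\ell_s}\ln\frac{|x|}{R_2r}\Big).$$
Here $1\le\ell_s\le|\ln\eta|$. Hence $\psi=1$ on $B_{R_2r}$, $\psi=0$ outside $B_{R_2\varepsilon}$, and $|\nabla^s\psi|\lesssim\ell_s^{-1}|x|^{-s}$. By Friedrichs' inequality in $B_{R_2}$,
$$\|\psi\|_{s,\mathbb R^d}^2\lesssim\|\nabla^s\psi\|_{0,\mathbb R^d}^2\lesssim\ell_s^{-2}\int_{R_2r}^{R_2re^{\ell_s}}t^{d-1-2s}\,dt\lesssim\frac{r^{d-2s}}{\ell_s}.$$
Thus $\|\varphi_s\|_s^2\lesssim\eta^{-d}\varepsilon^{-d}r^{d-2s}/\ell_s=1/(r^{2s}\ell_s)$, which proves (15).

**Sharpness in $H^1$.** We use two right-hand sides.

(i) Let $f=\varphi$ in $\theta$ and $f=0$ elsewhere. Then $\|f\|_0\asymp1$ and $u_\varepsilon=0$. Also $\|u_0\|_{1,\theta}\lesssim\alpha$ by (9). So for $s=1,2$,
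$$1\asymp(f,\varphi_s)=h_\Omega(u_0,\varphi_s)\lesssim|h_{\Omega^\varepsilon}(u_0,\varphi_s)|+\alpha.\tag{16}$$
For $s=1$ the right side is $\lesssim\mathcal E_1/\alpha+\alpha$. Since $\alpha\to0$, we get $\mathcal E_1\gtrsim\alpha$.

(ii) Let $f=(\mathcal L-\lambda)\varphi_2$. Then $u_0=\varphi_2$, $\|f\|_0\lesssim1/\beta$ and $\|f\|_{0,\theta}\lesssim1$. Take $\phi=\varphi_s$ in (11). By (14), the first two terms on the right are $O(1)$, while the third is $-\mu\|\varphi\|_\Gamma^2$. Hence
$$\mu/r\lesssim1+|\langle Tu_\varepsilon-Tu_0,\varphi_s\rangle|.\tag{17}$$
For $s=1$, (10) and (15) bound the right side by $C(1+\mathcal E_1/(\alpha\beta))$. Using (i), we get $\mu\alpha\beta/r\lesssim\alpha\beta+\mathcal E_1\lesssim\mathcal E_1$.

Together, (i) and (ii) give $\mathcal E_1\gtrsim\alpha m$. This includes the sharpness assertion of [2]; the rest of this section concerns only the new $L^2$ statement.

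**Sharpness in $L^2$.** We use the same right-hand sides with $s=2$. For $z\in H^1_0(\Omega)$,
$$h_{\Omega^\varepsilon}(z,\varphi_2)=(z,(\mathcal L^*-\bar\lambda)\varphi_2)-h_\theta(z,\varphi_2).$$
Splitting the first product over $\Omega^\varepsilon$ and $\theta$, and using (14) and (15), we find
$$|h_{\Omega^\varepsilon}(z,\varphi_2)|\lesssim\beta^{-1}\|z\|_{0,\Omega^\varepsilon}+\|z\|_{1,\theta}.\tag{18}$$

In case (i), (16) and (18) with $z=u_0$ give $1\lesssim\mathcal E_0/\beta+\alpha$. Thus $\mathcal E_0\gtrsim\beta$.

In case (ii), the pairing in (17) equals $h_{\Omega^\varepsilon}(v,\varphi_2)+\mu(v,\varphi)_\Gamma$, and $\|v\|_1\lesssim\alpha m/\beta$ by (12). By (18), (8) and (14),
$$\frac\mu r\lesssim1+\frac{\mathcal E_0}{\beta^2}+\Big(1+\frac{\mu\alpha}r\Big)\|v\|_1\lesssim1+\frac{\mathcal E_0}{\beta^2}+(\alpha+\delta)\frac m\beta.$$
Multiplying by $\beta^2$ and using $\beta\lesssim\mathcal E_0$, we obtain
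$$\beta m\lesssim\mathcal E_0+(\alpha+\delta)\beta m.$$
Since $\alpha+\delta\to0$, it follows that $\mathcal E_0\gtrsim\beta m$. ∎

## 5. Two details of the original statement

**Boundaries that are not uniformly $C^2$.** Global $H^2$ regularity was used only to apply (9) to $u=u_0$ and $u=w$. It can be replaced by regularity on balls.

Let $\mathcal L_0$ be the principal part of $\mathcal L$ or $\mathcal L^*$, respectively, in divergence form, and put $g=\mathcal L_0u$. By the energy estimate and the equation, $\|u\|_1+\|g\|_0$ is bounded by a constant times the $L^2$ norm of the right-hand side.

On $Q_k$ write $u=z+y$, where $z\in H^1_0(Q_k)$ solves $\mathcal L_0z=g$, so that $\mathcal L_0y=0$. Rescale $Q_k$ to $B_{R_3}$; this does not increase the Lipschitz constants of the coefficients. Apply the $H^2$ estimate on this ball to $z$. Apply the interior Schauder estimate, which bounds the $C^1$ norm of a solution on a smaller ball by its $L^2$ norm, to $y$ and to $y$ minus its mean [6, Chs. 4–5]. The result is
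$$\|z\|_{2,Q_k}\lesssim\|g\|_{0,Q_k},\qquad\sup_{\theta_k}(|y|+|\nabla y|)\lesssim\varepsilon^{-d/2}\|y\|_{1,Q_k}.$$
In particular, $\|y\|_{1,\theta_k}\lesssim\eta^{d/2}(\|u\|_{1,Q_k}+\|g\|_{0,Q_k})$. Now apply Lemma 4 to $z$ and $\nabla z$, sum over $k$, and use (7). This gives (9) with $\|u\|_1+\|g\|_0$ in place of $\|u\|_2$, which is all the proofs need.

**The last term of (B0).** In the arXiv version of [2] the term $\alpha\|f\|_{0,\theta}$ is printed without a constant. That form also follows from (13). If $\lambda_0$ is lowered by $t>0$, then
$$\tfrac{c_1}2\|w\|_1^2+t\|w\|_0^2\le\|w\|_0\|v\|_{0,\Omega^\varepsilon},$$
so $\|w\|_1\le(2c_1t)^{-1/2}\|v\|_{0,\Omega^\varepsilon}$. The constant in (8) does not depend on $\lambda$. For a large fixed $t$ we therefore have $|(f,w)_\theta|\le\alpha\|f\|_{0,\theta}\|v\|_{0,\Omega^\varepsilon}$, as required.
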